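\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Be}{$^{7}$Be}

\begin{document}

\begin{center}
{\large\bf Stimulated decay of solar neutrinos and the lifetime of $\nu_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

Solar limits on the decay of $\nu_2$ into a sterile neutrino and a massless
boson are based on the exponential decay law. However the narrow \Be{} line
amplifies soft bosons travelling towards the sun, and these in turn stimulate
the decay. From the transport equations we derive a lower bound on the
converted fraction of the line, with saturation and inverse decays included.
The Borexino rate and the high metallicity B16 solar model then give
$\tau_2/m_2>0.9$ s/eV at 90\% C.L., about 470 times the best previous solar
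limit.

\medskip
\noindent keywords: solar neutrinos, neutrino lifetime, stimulated emission,
Goldstone boson

\newpage

In this paper we obtain a new solar limit on $\alpha=m_2/\tau_2$, where $m_2$
and $\tau_2$ are the mass and the rest frame lifetime of $\nu_2$. Choubey,
Goswami and Majumdar \cite{cgm} found that the total rates exclude decay as the
solution of the solar neutrino problem at 99.96\% C.L., although the
SuperKamiokande spectrum alone could be fitted with $\alpha\sim10^{-11}$
eV$^2$. Decay has since been constrained as a correction to MSW conversion
\cite{bb,bgh,pic}. The best solar limit known to us is the combined one of SNO
\cite{sno},
\beq
\tau_2/m_2>1.92\times10^{-3}\ {\rm s/eV},\qquad
\alpha<3.4\times10^{-13}\ {\rm eV}^2\qquad(90\%\ {\rm C.L.}).
\label{old}
\eeq
Dark matter detectors now give $\alpha<1.2\times10^{-11}$ eV$^2$ \cite{dm}, and
future ones are expected to reach $(2-3)\times10^{-14}$ eV$^2$ \cite{dm,mtt}.
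For normal mass ordering SN1987A does not constrain the decay of $\nu_2$ alone
\cite{dm,mtt}.

All these analyses use the factor $\exp(-\alpha L/E)$, which describes
spontaneous decay. That the emitted bosons can stimulate further decays
(``neutrino lasing'') was pointed out for the early universe in \cite{kms}. In
\cite{sunlase} it was argued that lasing in the solar interior can raise the
decay rate by orders of magnitude.\footnote{Bose enhancement in a thermal
medium has been studied recently in \cite{pst}.} The mechanism is due to these
papers. What we add is the use of the \Be{} line outside the sun, an inequality
which holds without solving the nonlinear problem, and the lifetime limit that
follows from it.

The two decay modes examined in \cite{cgm} are the following.
\begin{enumerate}
\item Model 1 \cite{app}: a Dirac $\nu_2$ decays to the sterile state
$\bar\nu_{1R}$ and a singlet scalar $\phi$.
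\item Model 2 \cite{ajp}: a Majorana $\nu_2$ decays to an active state of mass
$m_1$ and a Majoron.
\end{enumerate}
Amplification needs a daughter state which is less populated than the parent.
The \Be{} flux contains more $\nu_1$ than $\nu_2$, so we obtain nothing new for
Model 2. We treat Model 1, and more generally any decay $\nu_2\to\nu_s+\phi$ to
a sterile state of mass $m_s$. We take $\phi$ to be massless and to have no
other interaction. We write $\Delta=m_2^2-m_s^2$, so that in Model 1
$\Delta=\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ for any value of $m_1$.

A $\nu_2$ of energy $E$ can emit a boson of energy $\omega$ if
\beq
2E\omega(1-\mu)=\Delta,
\label{res}
\eeq
where $\mu$ is the cosine of the angle between them. For $E=862$ keV and
backward emission $\omega=\Delta/4E=2.2\times10^{-11}$ eV. Emission or
absorption of such a soft boson leaves the fermion momentum practically
unchanged. The two body phase space gives the spontaneous rate
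\beq
\Gamma=\frac{\alpha}{E}=\int\!\frac{d^3k}{(2\pi)^3}\,K
=\int\!\frac{|M|^2\,d\omega}{16\pi E^2},\qquad
K=\frac{\pi|M|^2}{2E\omega}\,\delta\big(\Delta-2E\omega(1-\mu)\big).
\label{K}
\eeq
In the rest frame $|M|^2\propto1+a\cos\vartheta$, where $\vartheta$ is the angle
between $\nu_s$ and the boost direction. Since
$\omega\simeq E\Delta(1-\cos\vartheta)/2m_2^2$, soft bosons correspond to
$\vartheta=0$, and (\ref{K}) fixes their matrix element to be
\beq
|M_0|^2=32\pi\,\xi\alpha,\qquad \xi=\frac{(1+a)\,m_2^2}{2\Delta}.
\label{M0}
\eeq

Our reference case is a Goldstone boson, which is naturally massless, with the
coupling $f^{-1}\partial_\mu\phi\,\bar\nu_s\gamma^\mu P_L\nu_2+{\rm h.c.}$ For it
$|M|^2=\Delta(\Delta-m_2^2\omega/E)/f^2$, so that $|M_0|=\Delta/f$ and
$\xi=m_2^2/\Delta$. A Yukawa coupling to the right handed singlets as in
\cite{app} gives $|M_0|=gm_2$ and $\xi=m_2^4/(m_2^4-m_1^4)$. In both cases
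$\xi\geq1$.

Let $f_2$, $f_s$ and $N$ be the occupation numbers of $\nu_2$, $\nu_s$ and
$\phi$. With $l$ the path length along a boson ray, the Boltzmann equation is
\beq
\frac{dN}{dl}=\int\!\frac{d^3p}{(2\pi)^3}\,K\,
\big[f_2(1-f_s)(1+N)-f_s(1-f_2)N\big].
\label{boltz}
\eeq
The bracket equals $(f_2-f_s)(1+N)+f_s(1-f_2)$, and the last term is
non-negative. Dividing by $1+N$ and integrating, we find that the gain $G$ of
any segment of a ray is bounded by the occupation number at its end,
\beq
G\equiv\int\!dl\int\!\frac{d^3p}{(2\pi)^3}\,K\,(f_2-f_s)\ \leq\ \ln(1+N_{\rm end}).
\label{gain}
\eeq

Along a neutrino trajectory let $P_1$ and $P_2$ be the probabilities of the
adiabatic states $\nu_1$ and $\nu_2$. Let $P_s$ be that of a $\nu_s$ with the
original momentum, and $P_h$ that of a daughter from ordinary (hard) decay. With
a prime denoting $d/dl$,
\begin{align}
P_2'&=-W(P_2-P_s)-\Gamma P_2, & P_1'&=-W_1(P_1-P_s),\nonumber\\
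P_s'&=W(P_2-P_s)+W_1(P_1-P_s), & P_h'&=\Gamma P_2 .
\label{rate}
\end{align}
Here $W=\int d^3k\,KN/(2\pi)^3$ is the stimulated rate. The rate $W_1$ is
present only inside the sun, where the first matter eigenstate has a small
$\nu_2$ component. The fields may vary arbitrarily in space and time, since we
use only $W,W_1\geq0$. We define
\[
D=P_2-P_s,\qquad S=P_s+P_h,
\]
and denote by $S_\oplus$ the sterile fraction $S$ at the sun-earth distance
$L=215R$, $R$ being the solar radius.

At production $P_i=F_i$ and $S=0$, where
\beq
F_2=\frac{\cos^2\theta_{13}}{2}\left[1-\frac{\cos2\theta_{12}-A}
{\sqrt{(\cos2\theta_{12}-A)^2+\sin^22\theta_{12}}}\right],\qquad
A=\frac{2EV\cos^2\theta_{13}}{\Delta m^2_{21}},
\eeq
$F_3=\sin^2\theta_{13}$ and $F_1=1-F_2-F_3$. We use $\sin^2\theta_{12}=0.306$ and
$\sin^2\theta_{13}=0.022$. These angles are fixed by reactor data, $\theta_{12}$
most precisely by JUNO \cite{juno}. The matter potential $V$ averages to
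$6.2\times10^{-12}$ eV over the \Be{} production region \cite{hls} and is at
most $7.8\times10^{-12}$ eV. Hence $\langle F_2\rangle=0.361$ and
$\langle F_1\rangle=0.617$, while $F_2<0.38$ and $F_1>1/2$ on every trajectory.

We need the following properties of the source.
\begin{itemize}
\item The 862 keV line carries 89.6\% of the \Be{} flux $\Phi$. It is therefore
emitted at the rate $Q=0.896\times4\pi L^2\Phi$.
\item The line has a Gaussian lower edge of width 0.4 keV and a thermal upper
tail with $kT\leq1.35$ keV \cite{line}. At least 99\% of it lies between
$E_1=860.5$ keV and $E_2=868.5$ keV.
\item At least 98\% of it is produced within $0.15R$, and practically all of it
within $0.3R$ \cite{bsb}.
\item Other solar neutrinos between 854 and 891 keV, essentially from the CNO
cycle, amount to less than 0.5\% of the line \cite{b16}.
\end{itemize}
We call a neutrino of the line {\it regular} if $E_1\leq E\leq E_2$ and it is
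produced within $0.15R$. At least 97\% are regular.

Let $\bar S$ be the average of $S_\oplus$ over the line, over directions and
over a long time. Our main result is that every solution of (\ref{boltz}) and
(\ref{rate}) with no bosons incident from infinity satisfies
\beq
2.04\,\bar S\ \geq\ 0.340-\frac{\alpha_c}{\xi\alpha}
-\frac{\alpha}{4\times10^{-11}\,{\rm eV}^2},
\label{main}
\eeq
where
\beq
\alpha_c=\frac{\Lambda\beta\Delta^2R}{16\pi Q},\qquad
\Lambda=\ln\left(1+\frac{4\pi Q}{\beta\, b_0^2\,\omega_1^3}\right),
\label{ac}
\eeq
with $\beta=0.016$, $b_0=0.01R$ and $\omega_1=\Delta/4E_2$. The reason is that a
$\nu_2$ flux which survives up to the earth would amplify more bosons than
there are neutrinos to emit them. The proof has three steps.

\begin{enumerate}
\item {\it The inversion along the way is bounded by the loss seen at the
earth.} We show that for $R\leq r\leq L$
\beq
D\ \geq\ F_2-2S_\oplus-P_h,\qquad 2P_h\leq\Gamma l .
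\label{lemma}
\eeq
By (\ref{rate}) $P_1$ or $P_2$ can grow only when it is smaller than $P_s$, and
hence smaller than $1/2$. As $F_1>1/2>F_2$, it follows that
$u\equiv F_1-P_1\geq0$ and $P_2\leq1/2$. The latter gives $2P_h\leq\Gamma l$.
Next, $Z=D+u+P_h$ starts from $F_2>0$ and obeys $Z'=-2WD\geq-2WZ$. Therefore
$Z\geq0$ everywhere.

Outside the sun $T=P_2+S=F_2+u$ is constant, and
\beq
D\geq T-2S,\qquad S'=WD+\Gamma(T-S).
\label{out}
\eeq
Thus $S$ cannot decrease while it is below $T/2$, so that
$S_\oplus\geq\min(S,T/2)$. If $S\leq T/2$ at the point considered, then
$D\geq T-2S_\oplus\geq F_2-2S_\oplus$. If $S>T/2$, then $2S_\oplus\geq F_2+u$,
and $Z\geq0$ gives $D\geq-u-P_h\geq F_2-2S_\oplus-P_h$. This proves
(\ref{lemma}).

\item {\it The mean gain cannot exceed $\Lambda$.} Consider the bosons which
move towards the sun with impact parameter below $b_0$ and
$\omega_1\leq\omega\leq e^\beta\omega_1$. Let $G$ be their gain between $r=L$
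and $r=R$, and $N$ their occupation number at $r=R$. We average these uniformly
in direction, impact area, $\ln\omega$ and time to get $\bar G$ and $\bar N$.
The bosons of this bundle enter the sun at the rate
\beq
4\pi\cdot\pi b_0^2\int\!\frac{\omega^3\,d\ln\omega}{(2\pi)^3}\,
\langle N\rangle_\omega\ \geq\ \frac{\beta\, b_0^2\,\omega_1^3}{2\pi}\,\bar N .
\label{count}
\eeq
All of them were emitted at $r>R$. There $D'\leq-2WD$, so that
$\int W\max(D,0)\,dl\leq1/2$. A neutrino thus supplies at most $1/2$ boson by
net stimulated emission and at most one by spontaneous emission. By (\ref{res})
only neutrinos between 854 and 891 keV can couple to the bundle. The rate
(\ref{count}) is therefore less than $2Q$. From (\ref{gain}) and the concavity
of the logarithm,
\beq
\bar G\ \leq\ \ln(1+\bar N)\ \leq\ \Lambda .
\label{upper}
\eeq

\item {\it The mean gain is bounded from below by the inversion.} From
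(\ref{K}),
\beq
\int K\,d\ln\omega=\frac{\pi|M_0|^2}{\Delta^2}\,(1-\mu)\,\Theta,
\eeq
where $\Theta=1$ if the solution of (\ref{res}) lies in the band and $\Theta=0$
otherwise. At radius $r$ the rays of the bundle fill a cone of half angle
$\arcsin(b_0/r)$ about the inward direction. Its solid angle is at least
$\pi b_0^2/r^2$, and exceeds this by less than one part in $10^4$. The average
over rays of an integral $\int dl$ equals
$(4\pi^2b_0^2)^{-1}\int d^3x\int_{\rm cone}d\Omega$. For neutrinos emitted at
the rate $dQ$, the volume integral of the density is $dQ\int dl$ along their
trajectory. Using (\ref{M0}) we get
\beq
\bar G=\frac{16\pi\,\xi\alpha\,Q}{\beta\Delta^2R}\,Y,\qquad
Y=\Big\langle\int\!dl\,(hD-\tilde hP_h)\Big\rangle+Y_{\rm other},
\label{Y}
\eeq
with the weight
\[
h=\frac{R}{2\pi b_0^2}\int_{\rm cone}\!d\Omega\,(1-\mu)\,\Theta .
\]
The average in (\ref{Y}) is over the line. The weight $\tilde h$ is that of the
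hard daughters, which are collinear with the parent, and $Y_{\rm other}$ comes
from the other solar sources.

Both $h$ and $\tilde h$ lie between 0 and $1.0001R/r^2$. On a trajectory with
impact parameter $b\leq0.3R$,
\[
\int\!\frac{R\,dl}{r^2}\leq\frac Rb\arcsin\frac bR<1.016,\qquad
\int\!\frac{R\,l\,dl}{r^2}\leq R\Big(\ln\frac LR+0.31\Big)<5.7R .
\]
For a regular neutrino write $1-\mu=2\cos^2(\psi/2)$, where $\psi$ is the
deviation from a head-on collision. Then
$\psi\leq\arcsin0.15+\arcsin0.01\leq\arcsin0.16$, so that
$\cos^2(\psi/2)>0.9935$. The resonant energy is $\Delta/[4E\cos^2(\psi/2)]$,
and it lies in the band because $\ln(E_2/E_1)-\ln0.9935=0.0158<\beta$. Thus
$\Theta=1$ on the whole cone and
\[
\int h\,dl\geq0.9935\,(1-R/L)>0.988 .
\]

We now insert (\ref{lemma}) in (\ref{Y}). We keep the positive term $F_2$ only
for regular neutrinos and give all negative terms their largest weight. The
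other sources are counted as pure absorbers. This gives
\beq
Y\geq0.988\,(0.361-0.03\times0.38)-2.04\,\bar S-\frac{6\alpha R}{E}-0.005 .
\eeq
On the other hand (\ref{upper}) and (\ref{Y}) give
$Y\leq\alpha_c/\xi\alpha$. Since $E/6R>4\times10^{-11}$ eV$^2$, eq.
(\ref{main}) follows.
\end{enumerate}

To compare with experiment we assume that the time averaged flux is isotropic,
as the source is. Then $\bar S$ is the sterile fraction seen on earth. The
state $\nu_i$ scatters on electrons with the relative cross section
$w_i=0.221+0.779|U_{ei}|^2$, where $0.221=\sigma_\mu/\sigma_e$ at 862 keV
\cite{bks}. This gives $w_i=0.750,\ 0.454,\ 0.238$ and
$\sum w_i\langle F_i\rangle=0.632$. The loss on a trajectory is
$w_1u+w_2(S_\oplus-u)\geq w_2S_\oplus$, so the \Be{} rate is reduced by a
fraction
\beq
d\ \geq\ 0.719\,\bar S .
\label{def}
\eeq

Table 1 lists the fluxes that we use. We keep $\Phi$ as a free parameter in
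\beq
\chi^2=\frac{\ln^2(\Phi/\Phi_{\rm SSM})}{\sigma_{\rm SSM}^2}
+\frac{\ln^2[\Phi(1-d)/\Phi_{\rm obs}]}{\sigma_{\rm obs}^2}.
\eeq
The measured $^8$B flux is not used to narrow the solar model range, because it
may itself be depleted by the bosons. Minimising over $\Phi$ gives
\beq
\Delta\chi^2=\frac{[x_0-\ln(1-d)]^2-x_0^2}
{\sigma_{\rm SSM}^2+\sigma_{\rm obs}^2},\qquad
x_0=\ln\frac{\Phi_{\rm obs}}{\Phi_{\rm SSM}}>0,
\label{dchi}
\eeq
so the best fit is at $d=0$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Borexino & B16-GS98 & B16-AGSS09met\\ \hline
Flux ($10^9$ cm$^{-2}$s$^{-1}$) & $4.99\pm0.11^{+0.06}_{-0.08}$ & 4.93 & 4.50\\ \hline
Relative error & 0.0273 & 0.06 & 0.06\\ \hline
\end{tabular}

\vskip 3mm
\parbox{5in}{Table 1: The \Be{} flux inferred by Borexino for stable neutrinos
\cite{bx}, and the predictions of the high and low metallicity standard solar
models (SSM) \cite{b16}.}
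\end{center}

In all the cases below, $\Phi<4.7\times10^9$ cm$^{-2}$s$^{-1}$ is excluded at
the stated confidence level for every $d\geq0$. Since $\alpha_c$ decreases with
$\Phi$, it is conservative to evaluate it at this flux. Then
$Q=1.18\times10^{37}\ {\rm s}^{-1}=7.8\times10^{21}$ eV. With
$R=3.53\times10^{15}$ eV$^{-1}$ and $\omega_1=2.16\times10^{-11}$ eV we find for
Model 1
\beq
\Lambda<69,\qquad \alpha_c\leq5.6\times10^{-17}\ {\rm eV}^2 .
\eeq
For B16-GS98 the condition $\Delta\chi^2<2.71$ gives $d<0.0925$ and
$\bar S<0.129$. Eq. (\ref{main}), whose last term is negligible here, then
requires $\alpha_c/\xi\alpha>0.077$. This limit and its variants are given in
Table 2.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Solar model & C.L. & $\bar S<$ & $\xi\alpha$ (eV$^2$) $<$ & $\tau_2/m_2$ (s/eV) $>$\\ \hline
GS98 & 90\% & 0.129 & $7.3\times10^{-16}$ & 0.9\\ \hline
GS98 & 95\% & 0.155 & $2.4\times10^{-15}$ & 0.27\\ \hline
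GS98, $\sigma_{\rm SSM}=0.075$ & 90\% & 0.158 & $3.2\times10^{-15}$ & 0.2\\ \hline
AGSS09met & 90\% & 0.064 & $2.7\times10^{-16}$ & 2.4\\ \hline
\end{tabular}

\vskip 3mm
\parbox{5in}{Table 2: Limits for Model 1 from eqs. (\ref{main}), (\ref{def}) and
(\ref{dchi}). The last column is for the least favourable value $\xi=1$ and
scales as $\xi$.}
\end{center}

The dependence on $\alpha$ can be divided into three ranges.
\begin{enumerate}
\item For $\xi\alpha<1.6\times10^{-16}$ eV$^2$ the right hand side of
(\ref{main}) is negative and we obtain no constraint.
\item Above this value the bound on $\bar S$ rises quickly towards 0.167. This
is close to $F_2/2$, at which emission and absorption balance. The
corresponding rate deficit is 12\%, with $\Delta\chi^2=4.5$ for GS98 and 9.8 for
AGSS09met. Up to $\alpha=7\times10^{-13}$ eV$^2$ the last term of (\ref{main})
is at most 0.0175, which is too small to reopen any case of Table 2.
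\item For $\alpha\geq7\times10^{-13}$ eV$^2$ spontaneous decay is enough. Eq.
(\ref{out}) gives $S_\oplus\geq F_2\min(1/2,\,1-e^{-\Gamma(L-R)})$, so that
$\bar S>0.16$.
\end{enumerate}
Because the guaranteed deficit saturates, the confidence level that can be
reached is set by the solar model error. If the GS98 error were as large as 8\%
at the same central value, (\ref{main}) and the \Be{} rate alone would no longer
give a 90\% C.L. limit.

The derivation takes place within transport theory, whose accuracy we can only
estimate. The boson wavelength is about 57 km, or $\omega_1R=7.6\times10^4$, so
rays are a good description. A growth by $e^\Lambda$ over a solar radius
broadens the resonance by
$\delta\omega/\omega\sim\Lambda/4\omega_1R\simeq2\times10^{-4}$. This is ten
times less than the width of the line and far less than $\beta$. A boson mass
below about $10^{-12}$ eV is likewise negligible. A Goldstone boson acquires no
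mass from the relic neutrinos, since its forward amplitude vanishes with
$\omega$. For the Yukawa coupling such a small effective mass has to be
assumed.

The rate equations (\ref{rate}) also need $\zeta=\langle\phi^2\rangle/f^2$ to be
small. The field is strongest in the core, where the $pp$ neutrinos can lase as
well. If half of their $\nu_2$ component converts, the boson density there is
$n_\phi\sim10^{-8}$ eV$^3$ at $\omega\sim10^{-10}$ eV. With
$\langle\phi^2\rangle\sim n_\phi/\omega$ this gives
\beq
\zeta\sim\frac{\xi\alpha}{5\times10^{-13}\ {\rm eV}^2}
\eeq
in the core, and about a hundred times less outside the sun. Thus
$\zeta\sim10^{-3}$ at our limit, and it stays below 0.1 up to
$\xi\alpha\sim5\times10^{-14}$ eV$^2$.

Between this value and the old limit (\ref{old}), eqs. (\ref{rate}) are not a
controlled approximation in the core. The proof needs from the core only the
inequalities of step 1, which hold however large $W$ and $W_1$ are. We expect a
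strong random field to respect them, since it tends to equalise the
populations, but we have not shown this beyond transport theory. If only
$u\geq0$ is retained, then $S\leq T$ still gives $S_\oplus\geq S/2$, and hence
$D-P_h\geq F_2-4S_\oplus$. Eq. (\ref{main}) then holds with 4.08 in place of
2.04, and requires $\bar S\gtrsim0.08$ in this interval. This is enough to
exclude the interval for AGSS09met, but not for GS98.

In terms of the coupling, $\xi\alpha=\Delta^2/32\pi f^2$, and the first row of
Table 2 reads
\beq
f>270\ {\rm eV},
\eeq
whereas (\ref{old}) gives at best $f>13$ eV in Model 1. Since $\Lambda$ decreases
with $\Delta$, this bound on $f$ holds for every $\Delta\geq\Delta m^2_{21}$.
For a massless sterile daughter with $\xi=1$ it becomes
$\alpha<7.3\times10^{-16}\,(m_2^2/\Delta m^2_{21})^2$ eV$^2$, which improves on
(\ref{old}) for $m_2<0.04$ eV. The limits from neutrino free streaming in the
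early universe \cite{cosmo} are stronger than ours where they apply, but they
depend on the cosmological history. Those from high energy astrophysical
neutrinos \cite{astro} depend on the modelling of the sources.

In conclusion, the exponential law greatly underestimates the sensitivity of
solar neutrinos to the decay of $\nu_2$ into a sterile neutrino and a massless
boson. At $\alpha=7.3\times10^{-16}$ eV$^2$ spontaneous decay removes 0.06\% of
the $\nu_2$ in the \Be{} line, while the transport equations require a sterile
flux of more than a third of the initial $\nu_2$ flux. Within these equations
the Borexino rate gives for Model 1 $\tau_2/m_2>0.9$ s/eV at 90\% C.L. with the
high metallicity B16 model, and $\tau_2/m_2>2.4$ s/eV with the low metallicity
one. The weaker of the two is about 470 times the previous solar limit, and
about 25 times the best sensitivity projected in \cite{dm,mtt} for future solar
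data. For Model 2, or for a boson much heavier than $10^{-11}$ eV, we do not
improve on the existing limits.

\end{document}
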